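\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\Ho}{H}
\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\CC}{\mathbb C}
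\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Se}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\tD}{\widetilde{\mathscr D}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tA}{\widetilde A}
\newcommand{\Gl}{\mathbf G}
\newcommand{\bR}{\mathbf R}

\begin{document}

\title{Abstract nodal categories need not be geometric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorical resolutions, nodal singularities, spherical objects, zero-cycles}
\subjclass[2020]{14F08, 14B05, 14C25}

\begin{abstract}
The derived category of a variety with one node has a weakly crepant categorical resolution whose kernel is generated by a spherical object, and this property has been proposed as the definition of a categorical node. We show that it does not characterize the categories coming from nodal varieties. First we realize every class in the Grothendieck group of every smooth projective variety as the class of a $3$-spherical object in an admissible subcategory of a smooth projective variety. Then we prove that, for the difference of two suitable points on a K3 surface, the quotient by this object is not a semiorthogonal component of any nodal variety. At the dg level we also exclude the fibers of all one-parameter degenerations with smooth total space and, using examples of higher dimension, all projective local complete intersections whose singular locus has dimension below a given bound.
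\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A categorical resolution replaces the derived category of a singular variety by a smooth category, and its kernel takes over the role of the exceptional locus. It is natural to ask whether a type of singularity can be recognized from this kernel alone. The first case to test is the ordinary double point.

Let $Y$ be a variety of dimension at least $2$ whose only singularity is a node. Cattani, Giovenzana, Liu, Magni, Martinelli, Pertusi and Song \cite{CGL}, and independently Kuznetsov and Shinder \cite{KSabs}, proved that $\Db(Y)$ has a weakly crepant categorical resolution $\tD\to\Db(Y)$ with kernel generated by one object. This object is $2$-spherical when $\dim(Y)$ is even and $3$-spherical when $\dim(Y)$ is odd. The category $\tD$ is an admissible subcategory of the derived category of the blow-up of the node.

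This led to two definitions in \cite[Definitions~1.3 and~1.4]{CGL}. A triangulated category is \emph{abstract nodal} if it has a weakly crepant categorical resolution whose kernel is classically generated by one spherical object. It is \emph{geometric nodal} if it is a singular admissible subcategory of $\Db(Y)$, for a normal quasiprojective variety $Y$ with a single node. Geometric nodal categories are abstract nodal by \cite[Theorem~1.5]{CGL}. In the other direction, \cite[Question~1.6(d)]{CGL} asks whether the quotient by a $2$- or $3$-spherical object is geometric nodal.

Our main result is that the converse fails for $3$-spherical objects. It continues to fail when much worse singularities than nodes are allowed.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there are an admissible subcategory $\tD$ of the derived category of a smooth projective variety and a $3$-spherical object $T\in\tD$ such that the quotient
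\[
\sN_d=\tD/\langle T\rangle^{\oplus}
\]
is an abstract nodal category with the following properties.
\begin{enumerate}
\item Let $Y$ be a quasiprojective variety, of any dimension, all of whose singularities are nodes. Then $\sN_d$ is not equivalent, as a $\CC$-linear triangulated category, to an admissible subcategory of $\Db(Y)$. In particular, $\sN_d$ is not geometric nodal.
\item Let $Y$ be a fiber of a flat projective morphism from a smooth variety to a smooth curve. Then $\sN_d$ is not equivalent, as a dg category, to an admissible subcategory of $\Db(Y)$.
\item The conclusion of \textup{(b)} also holds if $Y$ is a projective local complete intersection variety with $\dim\operatorname{Sing}(Y)\leq s$, where $s\geq0$ and $d\geq 2s+4$.
\end{enumerate}
\end{theorem}

The invariant which separates the two notions is the class of $T$ in the Grothendieck group. For a node on a variety of dimension $2n+1$, the corresponding algebraic cycle is the difference of the two rulings of the exceptional quadric. It has codimension $n+1$ and is annihilated by an ample class, so the hard Lefschetz theorem restricts it severely. Our second result shows that the class of an abstract spherical object obeys no restriction at all.

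\begin{theorem}\label{thm:universal}
Let $X$ be a smooth projective variety and let $\cF\in\Db(X)$ be any object. There are an admissible subcategory $\tD$ of the derived category of a smooth projective variety, a $3$-spherical object $T\in\tD$, and dg functors
\[
u\colon\Db(X)\to\tD,\qquad v\colon\tD\to\Db(X)
\]
such that $v\circ u\cong\id$, $v(T)\cong\cF$, and $[T]=[u(\cF)]$ in $K_0(\tD)$.
\end{theorem}

Thus $K_0(X)$ is a direct summand of $K_0(\tD)$, and $[T]$ is an arbitrarily prescribed element of it. The construction is explicit: $\tD$ has a semiorthogonal decomposition into four copies of $\Db(X)$, four copies of the derived category of a curve of genus $2$, and eight exceptional objects.

To obtain $\sN_d$ we take for $X$ a Calabi--Yau hypersurface of dimension $d$, and for $[\cF]$ the difference of a very general point and a fixed point. The first example comes from a quartic K3 surface. When such a zero-cycle is spread out over a base, its class appears only in step $d$ of the Leray filtration, where it is detected by the holomorphic $d$-form as in Mumford's theorem \cite{Mum}. We show that a node cannot carry a cycle of this kind.

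\begin{remark}
We work with admissible subcategories $\tD\subset\Db(Z)$. This is the setting of the definition of an abstract nodal category, and of the resolutions constructed in \cite{CGL,KSabs}. The wording of \cite[Question~1.6(d)]{CGL} refers to the special case $\tD=\Db(Z)$. We do not decide that special case, nor the case of $2$-spherical objects.
\end{remark}

\begin{remark}
Numerically trivial $3$-spherical objects were known in components of Enriques surfaces \cite{LNSZ} and of the Bondal quiver \cite{Sung}. Obstructions to semiorthogonal decompositions of singular varieties were found in \cite{KPS,KKP}, using negative K-theory and singularity categories. They show that a given variety has no decomposition of a prescribed shape. Here the category is given, and the variety is arbitrary.
\end{remark}

\subsection{Plan of Paper}
Section~\ref{sec:prelim} collects facts on gluing, on quotients by spherical objects, and on correspondences. In Section~\ref{sec:spherical} we produce spherical objects from simple zeros of one-forms and prove Theorem~\ref{thm:universal}. In Section~\ref{sec:obstruction} we define $\sN_d$ and prove Theorem~\ref{thm:main}.

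\subsection{Notations and Conventions}
Schemes are of finite type over $\CC$, and varieties are integral. Categories and functors are $\CC$-linear, and geometric functors are derived. A \emph{dg functor} means a quasi-functor, and a natural transformation between dg functors means a morphism in the derived category of bimodules. Subcategories and quotients carry their induced enhancements. We write $\Hom^\bullet(E,F)=\bigoplus_i\Hom(E,F[i])[-i]$, and $\langle T\rangle^\oplus$ for the thick subcategory generated by $T$. Serre functors are denoted by $\Se$. An object $T$ is \emph{$k$-spherical} if $\Hom^\bullet(T,T)=\CC\oplus\CC[-k]$ and $\Se(T)\cong T[k]$. We put $G_0(Y)=K_0(\Db(Y))$. Chow groups and singular cohomology have rational coefficients.

\section{Preliminaries}\label{sec:prelim}

The material in this section is mostly known. We include proofs where we need a specific form of a statement.

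\subsection{Gluing}
We call a dg category \emph{geometric} if it is equivalent to an admissible subcategory of $\Db(Z)$ for a smooth \emph{projective} variety $Z$. Such a category is smooth and proper, and has a dg Serre functor. Its cohomological functors of finite type, of either variance, are representable \cite{BVdB}. A dg functor between geometric categories has dg adjoints on both sides.

Let $\Phi\colon\sA_1\to\sA_2$ be a dg functor between geometric categories. The \emph{gluing} $\Gl(\Phi)$ has as objects the triples
\[
E=(E_1,E_2,\theta),\qquad E_i\in\sA_i,\quad \theta\colon\Phi E_1\to E_2.
\]
Its morphism complexes fit into exact triangles
\begin{equation}\label{eq:gluing}
\RHom(E,E')\to\RHom(E_1,E_1')\oplus\RHom(E_2,E_2')\xrightarrow{\ \partial\ }\RHom(\Phi E_1,E_2'),
\end{equation}
where $\partial(f_1,f_2)=f_2\circ\theta-\theta'\circ\Phi(f_1)$. We denote the projections $E\mapsto E_i$ by $p_i$. The objects $(E_1,0,0)$ and $(0,E_2,0)$ give a semiorthogonal decomposition $\Gl(\Phi)=\langle\sA_1,\sA_2\rangle$, so that
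\begin{equation}\label{eq:K0}
(p_1,p_2)\colon K_0(\Gl(\Phi))\xrightarrow{\ \sim\ }K_0(\sA_1)\oplus K_0(\sA_2).
\end{equation}
For $\Phi=0$ the gluing is the product $\sA_1\times\sA_2$.

\begin{theorem}[{\cite[Theorems~4.11 and~4.15]{Orl}}]\label{thm:orlov}
The gluing of two geometric categories along a dg functor is geometric.
\end{theorem}

Let $\Phi^!$ be the right adjoint of $\Phi$, and write $\theta^\sharp\colon E_1\to\Phi^!E_2$ for the morphism adjoint to $\theta$.

\begin{lemma}\label{lem:serre}
For $E=(E_1,E_2,\theta)\in\Gl(\Phi)$ we have
\[
p_2(\Se E)\cong\Se_{\sA_2}(\cone\theta),\qquad
p_1(\Se^{-1}E)\cong\Se_{\sA_1}^{-1}(\cone\theta^\sharp)[-1].
\]
\end{lemma}

\begin{proof}
For $G\in\sA_2$, the triangle \eqref{eq:gluing} and Serre duality give
\[
\Hom(G,p_2\Se E)=\Hom((0,G,0),\Se E)=\Hom(E,(0,G,0))^\vee=\Hom(\cone\theta,G)^\vee.
\]
For $G\in\sA_1$ they give
\begin{align*}
\Hom(p_1\Se^{-1}E,G)&=\Hom(\Se^{-1}E,(G,0,0))\\
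&=\Hom((G,0,0),E)^\vee=\Hom(G,\cone(\theta^\sharp)[-1])^\vee.
\end{align*}
Both claims follow from the Yoneda lemma.
\end{proof}

\subsection{Quotients by spherical objects}
For a triangulated category $\sN$, let $\sN^{\mathrm{perf}}$ consist of the objects $F$ such that, for each $G$, only finitely many of the groups $\Hom(F,G[i])$ are nonzero. A geometric category $\tD$ with functors $\sigma_*\colon\tD\to\sN$ and $\sigma^*\colon\sN^{\mathrm{perf}}\to\tD$ is a \emph{weakly crepant categorical resolution} if $\sigma^*$ is both left and right adjoint to $\sigma_*$ on $\sN^{\mathrm{perf}}$, and $\id\to\sigma_*\sigma^*$ is an isomorphism. For more general results in the spirit of the next lemma, see \cite[Section~5]{KShfd}.

\begin{lemma}\label{lem:quotient}
Let $T$ be a $3$-spherical object of a geometric category $\tD$, and let $\sigma_*\colon\tD\to\sN=\tD/\langle T\rangle^\oplus$ be the quotient functor.
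\begin{enumerate}
\item All spaces $\Hom_{\sN}(E,F)$ are finite-dimensional.
\item The functor $\sigma_*$ is a weakly crepant categorical resolution. Hence $\sN$ is abstract nodal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $F_0=F$ and $F_{n+1}=\cone(\Hom^\bullet(T,F_n)\otimes T\to F_n)$. The map $F_n\to F_{n+1}$ induces zero on $\Hom^\bullet(T,-)$, and $\Hom^\bullet(T,F_{n+1})\cong\Hom^\bullet(T,F_n)[-2]$. So the cohomological functor $\varinjlim\Hom(-,F_n)$ vanishes on $\langle T\rangle^\oplus$. Therefore the maps $F\to F_n$ are cofinal among the maps out of $F$ with cone in $\langle T\rangle^\oplus$, and
\[
\Hom_{\sN}(E,F)=\varinjlim\Hom_{\tD}(E,F_n).
\]
The cone of $F_n\to F_{n+1}$ is $\Hom^\bullet(T,F)\otimes T[1-2n]$. Since $\tD$ is proper, the direct system stabilizes.

(b) Serre duality gives ${}^\perp T=T^\perp$. For $P$ in this subcategory and any $E\in\tD$ we thus have
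\begin{equation}\label{eq:adjoint}
\Hom(P,E)=\Hom(\sigma_*P,\sigma_*E),\qquad\Hom(E,P)=\Hom(\sigma_*E,\sigma_*P).
\end{equation}
So $\sigma_*$ embeds ${}^\perp T$ fully faithfully into $\sN^{\mathrm{perf}}$. Conversely, let $F\in\sN^{\mathrm{perf}}$. By (a), the functor $\Hom(F,\sigma_*(-))$ is of finite type, so it is isomorphic to $\Hom(P,-)$ for some $P$. Clearly $P\in{}^\perp T$. The map $F\to\sigma_*P$ corresponding to $\id_P$ is an isomorphism, by \eqref{eq:adjoint} and the Yoneda lemma. Hence ${}^\perp T\to\sN^{\mathrm{perf}}$ is an equivalence. We take for $\sigma^*$ its inverse, and \eqref{eq:adjoint} provides the two adjunctions.
\end{proof}

\subsection{Exact functors and correspondences}
For a quasiprojective scheme $W$, let
\[
\rr\colon G_0(W)_\QQ\xrightarrow{\ \sim\ }\CH_*(W)
\]
be the Riemann--Roch isomorphism \cite[Section~18.3]{Ful}. It commutes with proper pushforward and with restriction to open subsets. It satisfies $\rr([E]\cdot\xi)=\ch(E)\cap\rr(\xi)$ for perfect $E$. For a subvariety $W'$, the class $\rr[\cO_{W'}]$ is $[W']$ plus terms of lower dimension.

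Theorem~\ref{thm:main}(a) concerns functors which need not be of Fourier--Mukai type. They still act by correspondences, because the cohomology sheaves of the missing kernel exist. This is due to Rizzardo \cite{Riz} when the target is smooth and projective; see also \cite[Appendix~A]{RVdB}. We need a more general target.

\begin{lemma}\label{lem:corr}
Let $Z$ be a smooth projective variety, $W$ a quasiprojective scheme, and $\Psi\colon\Db(Z)\to\Db(W)$ an exact functor. There is a class $\Gamma\in\CH_*(Z\times W)$ such that $\rr[\Psi E]=\Gamma_*(\rr[E])$ for all $E\in\Db(Z)$.
\end{lemma}

\begin{proof}
Choose an ample $\cO(1)$ whose section ring $R$ is generated by elements $z_0,\dots,z_N$ of degree one. For $E\in\Db(Z)$ consider the graded $R\otimes\cO_W$-modules
\[
M^i(E)=\bigoplus_{n\geq0}\cH^i\bigl(\Psi(E(n))\bigr).
\]
We claim that they are finitely generated, and zero for almost all $i$. Let $K_j$ be the Koszul complex of $z_0,\dots,z_{j-1}$, so that $K_0=\cO$ and $K_{N+1}$ is acyclic. The triangles
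\[
K_j(-1)\xrightarrow{z_j}K_j\to K_{j+1}
\]
show that $M^i(E\otimes K_j)/z_jM^i(E\otimes K_j)$ embeds into $M^i(E\otimes K_{j+1})$ in positive degrees. Its part of degree zero is coherent, and vanishes for almost all $i$. The claim follows by descending induction on $j$, using noetherianity and the graded Nakayama lemma.

Let $\mathcal B^i(E)$ be the coherent sheaf on $Z\times W$ associated with $M^i(E)$. Suppose that $E$ is a vector bundle. Viewing sections of $E(m)$ as maps $\cO(n)\to E(n+m)$, we get a morphism
\[
\rho_E\colon p_Z^*E\otimes\mathcal B^i(\cO)\to\mathcal B^i(E).
\]
It is natural in $E$, and invertible for $E=\cO(m)$. For each point of $Z$ there is $f\in R_e$, not vanishing at that point, such that $f\colon E\to E(e)$ factors through a direct sum $L$ of bundles $\cO(m)$. Both the source and the target of $\rho$ turn $f$ into an isomorphism over $\{f\neq0\}\times W$. On this open set $\rho_E$ is therefore a retract of $\rho_L$. So $\rho_E$ is an isomorphism.

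Put $\xi=\sum_i(-1)^i[\mathcal B^i(\cO)]\in G_0(Z\times W)$. By Serre's theorems we have
\[
[\Psi(E(n))]=p_{W*}\bigl(p_Z^*[E(n)]\cdot\xi\bigr)\qquad\text{for }n\gg0.
\]
The acyclic complex $K_{N+1}$ extends this identity to all $n$. Vector bundles generate $K_0(Z)$, so $\Gamma=p_Z^*\td(Z)^{-1}\cap\rr(\xi)$ has the required property.
\end{proof}

\subsection{Spreads and the Leray filtration}\label{sec:spread}
We use the standard technique of spreading out cycles, see \cite{GG,Voi}. Consider finitely many schemes, morphisms, perfect complexes, cycles and relations in Chow groups. They are all defined over a finitely generated extension $K\subset\CC$ of $\overline\QQ$, so they extend to families over a smooth $\overline\QQ$-variety with function field $K$. Extending scalars to $\CC$, we obtain families over a smooth complex variety $B$, which we call a \emph{spread} of the data. We are free to shrink $B$. In particular, we always assume that all the families are topologically locally trivial \cite{Ver}, and that smooth varieties spread to smooth families.

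For such a family $f\colon\cZ\to B$ we put $\bR(\cZ)=Rf_*\QQ$. This complex has locally constant cohomology sheaves, and we write $\bR(\cZ)^\vee$ for its dual. If $f$ is projective, then by Verdier duality a cycle of relative dimension $i$ on $\cZ$ has a class in $\Ho^0(B,\bR(\cZ)^\vee[-2i])$. If $f$ is also smooth of relative dimension $d$, then $\bR(\cZ)^\vee=\bR(\cZ)[2d]$. The K\"unneth formula gives the following.
\begin{itemize}
\item For projective families $\cZ$ and $\cZ'$, a cycle of relative dimension $d+i$ on $\cZ\times_B\cZ'$ defines a morphism $\bR(\cZ)[2d]\to\bR(\cZ')^\vee[-2i]$.
\item A class in $\Ho^e(\cZ\times_B\cZ')$ defines a morphism $\bR(\cZ)^\vee\to\bR(\cZ')[e]$.
\end{itemize}
These constructions are compatible with the action of correspondences on cycles and with their composition.

The \emph{Leray filtration} on the cohomology of a complex $P$ on $B$ is
\[
L^p\Ho^j(B,P)=\operatorname{im}\bigl(\Ho^j(B,\tau_{\leq j-p}P)\to\Ho^j(B,P)\bigr).
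\]
It is preserved by all morphisms in the derived category of $B$, and hence by correspondences.

\section{Spherical objects with prescribed class}\label{sec:spherical}

In this section we prove Theorem~\ref{thm:universal}. The difficult condition in the definition of a spherical object is the invariance under the Serre functor. We first show how to obtain it from a one-form, starting with an object which only has the endomorphisms of a circle. We then construct such an object with any given class.

\subsection{Spherical objects from one-forms}
Let $\sA$ be a geometric category. By a \emph{one-form} on $\sA$ we mean a natural transformation $c\colon\id\to\Se[-1]$. For instance, a holomorphic one-form on a smooth projective curve defines a one-form on its derived category. Applying $\Se^{-1}[1]$ to $c$ and taking the cone, we obtain a triangle of dg functors
\begin{equation}\label{eq:Phi}
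\Se^{-1}[1]\longrightarrow\id\xrightarrow{\ \eta\ }\Phi\longrightarrow\Se^{-1}[2].
\end{equation}
Note that $\eta_E$ is a split monomorphism if and only if $c_E=0$.

The idea to use this functor comes from Keller's deformed Calabi--Yau completions \cite{Kel}. One may think of $\Gl(\Phi)$ as a noncommutative $\PP^1$-bundle over $\sA$. For such bundles, defined by gluing in the untwisted case, see \cite{HK,HSW}.

Following \cite{HKP}, we call $A\in\sA$ \emph{$1$-spherelike} if $\Hom^\bullet(A,A)=\CC\oplus\CC[-1]$. A generator $\epsilon$ of $\Ext^1(A,A)$ then defines a triangle
\begin{equation}\label{eq:selfext}
A\xrightarrow{\ i\ }\tA\xrightarrow{\ r\ }A\xrightarrow{\ \epsilon\ }A[1].
\end{equation}

\begin{definition}
A one-form $c$ has a \emph{simple zero} at a $1$-spherelike object $A$ if $c_A=0$ and $c_{\tA}\neq0$.
\end{definition}

\begin{proposition}\label{prop:spherical}
Suppose that $c$ has a simple zero at $A$, and let $\theta\colon\Phi A\to A$ satisfy $\theta\circ\eta_A=\id$. Then $T=(A,A,\theta)$ is a $3$-spherical object of $\Gl(\Phi)$.
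\end{proposition}

\begin{proof}
We first compute $\Hom^\bullet(T,T)$. The map $\theta$ gives a splitting $\Phi A\cong A\oplus\Se^{-1}A[2]$. By Serre duality,
\[
\Ext^j(\Phi A,A)\cong\Ext^j(A,A)\oplus\Ext^{2-j}(A,A)^\vee.
\]
So the map $\partial$ of \eqref{eq:gluing} has the form $\CC^2\to\CC$ in degree $0$, $\CC^2\to\CC^2$ in degree $1$, and $0\to\CC$ in degree $2$. Its source and target vanish in all other degrees. In degree $0$ it is surjective.

Suppose that $(\lambda\epsilon,\mu\epsilon)$ is a nonzero element of its kernel in degree $1$. Then
\[
\mu\,\epsilon\circ\theta=\lambda\,\theta[1]\circ\Phi(\epsilon).
\]
Composing with $\eta_A$ gives $\lambda=\mu$, so $\epsilon\circ\theta=\theta[1]\circ\Phi(\epsilon)$. Hence there is $\widetilde\theta\colon\Phi\tA\to\tA$ such that $(\theta,\widetilde\theta,\theta)$ is a morphism from the image of \eqref{eq:selfext} under $\Phi$ to \eqref{eq:selfext}. Then $(\id,\widetilde\theta\circ\eta_{\tA},\id)$ is an endomorphism of \eqref{eq:selfext}, so $\widetilde\theta\circ\eta_{\tA}$ is invertible. This contradicts $c_{\tA}\neq0$. Thus $\partial$ is bijective in degree $1$, and
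\[
\Hom^\bullet(T,T)=\CC\oplus\CC[-3].
\]

It remains to show that $U=\Se_{\Gl(\Phi)}(T)[-3]$ is isomorphic to $T$. Write $U=(U_1,U_2,\zeta)$. We have $\cone\theta\cong\Se^{-1}A[3]$, so the first formula of Lemma~\ref{lem:serre} gives $U_2\cong A$. The second formula, applied to $U$, gives $\cone\zeta^\sharp\cong\Se A[-2]$. We obtain a triangle
\[
U_1\xrightarrow{\ \zeta^\sharp\ }\Phi^!A\xrightarrow{\ w\ }\Se A[-2].
\]
Passing to right adjoints in \eqref{eq:Phi} yields a triangle $\Se A[-2]\to\Phi^!A\to A$, which is split by $\theta^\sharp$. So $\Phi^!A\cong A\oplus\Se A[-2]$, with $\theta^\sharp$ as the first inclusion. Since
\[
\Hom(A,\Se A[-2])=\Ext^2(A,A)^\vee=0,
\]
we have $w=(0,\lambda\cdot\id)$ for some $\lambda\in\CC$.

If $\lambda=0$, then $U_1\cong\Phi^!A\oplus\Se A[-3]$ and $\zeta^\sharp$ is the first projection. Then $(\Se A[-3],0,0)$ is a proper direct summand of $U$, which is impossible because $\Hom(U,U)=\CC$. So $\lambda\neq0$, and there is an isomorphism $U_1\cong A$ carrying $\zeta^\sharp$ to $\theta^\sharp$. By \eqref{eq:gluing} we conclude that $U\cong T$.
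\end{proof}

\subsection{Spherelike objects with prescribed class}
We fix an affine coordinate $z$ on $\PP^1$, and write $\cO_j$ for the skyscraper sheaf at $z=j$. Let $t$ be the translation $z\mapsto z+1$. We begin with an object of class zero. Put
\[
N=\cO_0\oplus\cO_1[1]\in\Db(\PP^1),\qquad
\sM=\Gl\bigl(\id\oplus\,t_*[1]\colon\Db(\PP^1)\to\Db(\PP^1)\bigr).
\]
The gluing functor sends $N$ to $N\oplus\cO_1[1]\oplus\cO_2[2]$. Let $\mu$ be the map from this object to $N$ whose components are the identity, the inclusion, and zero. We set $M=(N,N,\mu)\in\sM$.

\begin{lemma}\label{lem:M}
The object $M$ is $1$-spherelike, and $[M]=0$ in $K_0(\sM)$. The functor $p_1$ sends a generator of $\Ext^1(M,M)$ to a class with nonzero component in $\Ext^1(\cO_0,\cO_0)$.
\end{lemma}

\begin{proof}
We have $[N]=0$, so $[M]=0$ by \eqref{eq:K0}. Use translations to identify each $\Hom^\bullet(\cO_j,\cO_j)$ with $\Lambda=\CC\oplus\CC[-1]$. Up to the signs coming from shifts, the map $\partial$ of \eqref{eq:gluing} is
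\[
\Lambda^{2}\oplus\Lambda^{2}\to\Lambda^{3},\qquad
(a_0,a_1,b_0,b_1)\mapsto(b_0-a_0,\ b_1-a_1,\ b_1-a_0).
\]
It is surjective, and the coordinate $a_0$ identifies its kernel with $\Lambda$.
\end{proof}

Now let $X$ and $\cF$ be as in Theorem~\ref{thm:universal}. We attach two further pieces to $M$, without changing its endomorphisms. One carries the class of $\cF$. The other has class zero and will carry the one-form.

Choose a smooth projective curve $C$ of genus $2$ and a form $\omega\in\Ho^0(C,\Omega_C)$ with a simple zero at a point $q$. Choose a finite map $g\colon C\to\PP^1$ which is unramified at $q$ and has $g(q)=0$. Consider the embeddings
\[
\gamma=(\id,g)\colon C\to C\times\PP^1,\qquad
\delta\colon\PP^1\to C\times\PP^1,\quad z\mapsto(q,z+2).
\]
Put $\sB=\Db(C\times\PP^1)\times\Db(X\times\PP^1)$ and define
\[
\Psi\colon\sM\to\sB,\qquad
\Psi(E)=\bigl(\gamma_*g^*E_1\oplus\delta_*E_1[1],\ \ \cF\boxtimes E_1\bigr),\quad\text{where }E_1=p_1(E).
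\]
Then $\Psi(M)=D\oplus D'$, where
\[
D=\bigl(\cO_{(q,0)}\oplus\cO_{(q,2)}[1],\ \ \cF\boxtimes\cO_0\bigr)
\]
and the support of $D'$ is disjoint from that of $D$. Note that all of $D$ comes from the summand $\cO_0$ of $N$. Let $\mathrm{pr}\colon\Psi(M)\to D$ be the projection, and set
\[
\sA=\Gl(\Psi),\qquad A=(M,D,\mathrm{pr})\in\sA.
\]
The category $\sA$ is geometric by Theorem~\ref{thm:orlov}.

\begin{proposition}\label{prop:form}
The object $A$ is $1$-spherelike, and $\sA$ has a one-form with a simple zero at $A$.
\end{proposition}

\begin{proof}
As $\Hom^\bullet(D',D)=0$, composition with $\mathrm{pr}$ is an isomorphism $\Hom^\bullet(D,D)\to\Hom^\bullet(\Psi M,D)$. By \eqref{eq:gluing}, the functor $p_1$ identifies $\Hom^\bullet(A,A)$ with $\Hom^\bullet(M,M)$. So $A$ is $1$-spherelike. Moreover, for a generator $\epsilon\in\Ext^1(A,A)$, the class $p_2(\epsilon)$ is the component of $\Psi(p_1(\epsilon))$ in $\Ext^1(D,D)$.

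Let $\pi\colon\sA\to\Db(C)$ be the composition of $p_2$, the projection to $\Db(C\times\PP^1)$, and the pushforward to $C$. Then $\pi(A)=\cO_q\oplus\cO_q[1]$. By Lemma~\ref{lem:M}, the class $p_2(\epsilon)$ deforms the point $(q,0)$ nontrivially along the graph of $g$, and deforms $(q,2)$ along the fiber $\{q\}\times\PP^1$. Therefore
\[
\pi(\epsilon)=\operatorname{diag}(\epsilon_q,0),\qquad 0\neq\epsilon_q\in\Ext^1(\cO_q,\cO_q).
\]
So $\pi$ sends \eqref{eq:selfext} to the direct sum of the triangle $\cO_q\to\cO_{2q}\to\cO_q$ and a split self-extension of $\cO_q[1]$.

Define $c$ as the following composition of morphisms of bimodules, with $E,F\in\sA$:
\begin{align*}
\RHom(E,F)&\xrightarrow{\ \pi\ }\RHom(\pi E,\pi F)\xrightarrow{\ \omega\ }\RHom(\pi E,\pi F\otimes\Omega_C)=\RHom(\pi F,\pi E)^\vee[-1]\\
&\xrightarrow{\ \pi^\vee\ }\RHom(F,E)^\vee[-1]=\RHom(E,\Se F[-1]).
\end{align*}
Then $c_E\in\Hom(E,\Se E[-1])=\Ext^1(E,E)^\vee$ is the functional
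\[
f\longmapsto\langle\omega_{\pi E},\pi(f)\rangle.
\]
Here $\omega_G\colon G\to G\otimes\Omega_C$ is multiplication by $\omega$, and the brackets denote the Serre pairing on~$C$. Since $\omega$ annihilates $\cO_q$, we have $c_A=0$.

As the zero of $\omega$ is simple, its action on $\cO_{2q}$ is the composition of the projection to $\cO_q$, an isomorphism $\kappa_q\colon\cO_q\to\cO_q\otimes\Omega_C$, and the inclusion. With $\kappa=\operatorname{diag}(\kappa_q,0)$ this means
\[
\omega_{\pi\tA}=(\pi(i)\otimes\id)\circ\kappa\circ\pi(r).
\]
The maps $\Ext^1(\tA,\tA)\to\Ext^1(\tA,A)\to\Ext^1(A,A)$ induced by $r$ and $i$ are surjective, because $\Ext^2(\tA,A)=\Ext^2(A,A)=0$. So there is $f\in\Ext^1(\tA,\tA)$ with $r[1]\circ f\circ i=\epsilon$. By naturality of the Serre pairing,
\[
c_{\tA}(f)=\langle\kappa,\pi(r[1]\circ f\circ i)\rangle=\langle\kappa_q,\epsilon_q\rangle\neq0.
\]
Hence $c_{\tA}\neq0$.
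\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $\Phi$ be the functor \eqref{eq:Phi} attached to the one-form of Proposition~\ref{prop:form}, and put $\tD=\Gl(\Phi)$. This category is geometric by Theorem~\ref{thm:orlov}, and $T=(A,A,\theta)$ is $3$-spherical by Proposition~\ref{prop:spherical}.

Let $\iota\colon\Db(X)\to\sA$ send $G$ to the object $G\boxtimes\cO_0$ of the component $\Db(X\times\PP^1)$. Let $\rho\colon\sA\to\Db(X)$ be the projection to this component, followed by the pushforward to $X$. Then $\rho\circ\iota\cong\id$ and $\rho(A)\cong\cF$. We have $[M]=0$ and $[\cO_{(q,0)}]=[\cO_{(q,2)}]$, so $[A]=[\iota\cF]$ by \eqref{eq:K0}. Therefore the functors
\[
u(G)=(\iota G,\iota G,0),\qquad v=\rho\circ p_1
\]
have the required properties, again by \eqref{eq:K0}.
\end{proof}

\section{Nodal categories which are not geometric}\label{sec:obstruction}

\subsection{Geometric setting}
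Fix $d\geq2$, and let $X\subset\PP^{d+1}$ be the Fermat hypersurface of degree $d+2$. Choose a point $o\in X(\overline\QQ)$, and a point $x\in X(\CC)$ which lies on no proper subvariety defined over $\overline\QQ$. Put
\[
\alpha=[x]-[o]\in\CH_0(X),\qquad V=X\setminus\{x,o\}.
\]
We apply Theorem~\ref{thm:universal} to $\cF=\cO_x\oplus\cO_o[1]$ and define $\sN_d=\tD/\langle T\rangle^\oplus$. It is abstract nodal by Lemma~\ref{lem:quotient}. Since $v(T)\cong\cF$ vanishes on $V$, the functors $u$ and $v$ induce dg functors
\[
\Db(X)\xrightarrow{\ \bar u\ }\sN_d\xrightarrow{\ \bar v\ }\Db(V).
\]
Their composition is the restriction functor, and $[\bar u(\cO_x)]=[\bar u(\cO_o)]$ in $K_0(\sN_d)$. We give a name to this situation.

\begin{definition}
A projective scheme $Y$ \emph{identifies $x$ and $o$} if there are exact functors
\[
\Db(X)\xrightarrow{\ \phi\ }\Db(Y)\xrightarrow{\ \psi\ }\Db(V)
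\]
such that $\psi\circ\phi$ is isomorphic to the restriction functor and $[\phi(\cO_x)]=[\phi(\cO_o)]$ in $G_0(Y)$. It does so \emph{by dg functors} if the functors and the isomorphism exist at the dg level.
\end{definition}

\begin{lemma}\label{lem:reduction}
Suppose that $\sN_d$ is equivalent to an admissible subcategory of $\Db(Y^\circ)$, where $j\colon Y^\circ\to Y$ is an open subscheme of a projective scheme. Then $Y$ identifies $x$ and $o$. If the equivalence is one of dg categories, then $Y$ does so by dg functors.
\end{lemma}

\begin{proof}
Let $e\colon\sN_d\to\Db(Y^\circ)$ be the embedding and $e^!$ its right adjoint. We claim that every object $F$ in the image of $e$ has proper support. By adjunction and Lemma~\ref{lem:quotient}(a), the space $\Hom(F,G)$ is finite-dimensional for every $G\in\Db(Y^\circ)$. If the support of $F$ is not proper, it contains a closed affine integral curve. Let $\nu\colon C'\to Y^\circ$ be the normalization of this curve. The complex $\nu^*F$ is the sum of its shifted cohomology sheaves, and one of them has positive rank by Nakayama's lemma. So
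\[
\Hom(F,\nu_*\cO_{C'}[i])=\Hom(\nu^*F,\cO_{C'}[i])
\]
is infinite-dimensional for some $i$, a contradiction.

It follows that $j_*\circ e$ takes values in $\Db(Y)$. We put $\phi=j_*\circ e\circ\bar u$ and $\psi=\bar v\circ e^!\circ j^*$. If $e$ is a dg functor, then so is its adjoint.
\end{proof}

From now on every spread includes the point $x$, and $X$ is spread to the constant family. The point $x$ becomes a dominant morphism $x\colon B\to X$. We shrink $B$ so that its image misses a hyperplane section through $o$. The cycle $\alpha$ spreads to the difference of two disjoint sections of $B\times X\to B$. We denote its class by
\[
a\in\Ho^{2d}(B\times X).
\]

\begin{lemma}\label{lem:mumford}
For every such spread, $a\in L^d$ and $a\notin L^{d+1}$.
\end{lemma}

\begin{proof}
The filtration is given by $L^p=\bigoplus_{i\geq p}\Ho^i(B)\otimes\Ho^{2d-i}(X)$. The component of $a$ in
\[
\Ho^i(B)\otimes\Ho^{2d-i}(X)=\Hom(\Ho^i(X),\Ho^i(B))
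\]
is zero for $i=0$, and is $x^*$ up to sign for $i>0$. For $0<i<d$ the group $\Ho^i(X)$ is zero or is spanned by a power of the hyperplane class, so $x^*$ vanishes on it. For $i=d$, the holomorphic volume form of $X$ pulls back to a nonzero holomorphic form on a smooth compactification of~$B$. The class of such a form in $\Ho^d(B,\CC)$ is nonzero \cite[Corollaire~3.2.13]{Del71}.
\end{proof}

\subsection{Nodal varieties}

\begin{proposition}\label{prop:nodes}
A projective variety $Y$ all of whose singularities are nodes does not identify $x$ and $o$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ and $\psi$ exist. Let $\sigma\colon\tY\to Y$ be the blow-up of the set $\Sigma$ of nodes, and let $j\colon Q\to\tY$ be the exceptional divisor. It consists of one smooth quadric over each node. Its normal bundle has class $-h$, where $h$ is the hyperplane class.

We first pass to correspondences. Lemma~\ref{lem:corr}, applied to $\phi$, gives a class on $X\times Y$, which we lift to $\Gamma\in\CH_*(X\times\tY)$. Applied to $\psi\circ\sigma_*$, it gives a class on $\tY\times V$, which we extend to $\Theta\in\CH_*(\tY\times X)$. For $z\in X(\CC)$ we have
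\[
\sigma_*\Gamma_*[z]=\rr[\phi(\cO_z)],\qquad\text{and hence}\qquad
(\Theta_*\Gamma_*[z])|_V=\rr[\psi\phi(\cO_z)]=[z]|_V.
\]
So $(\Theta\circ\Gamma-\Delta_X)_*[z]$ lies in the countable group $\QQ[x]+\QQ[o]$. Each level set of this function of $z$ is a countable union of closed subsets of $X$ \cite[Lemma~3.2]{Voi}. Since $X(\CC)$ is not a countable union of proper closed subsets, the function is constant. Putting $\beta=\Gamma_*\alpha$, we obtain
\begin{equation}\label{eq:beta}
\Theta_*\beta=\alpha,\qquad\sigma_*\beta=0.
\end{equation}

Next we locate $\beta$. The sequence
\[
\CH_*(Q)\to\CH_*(\Sigma)\oplus\CH_*(\tY)\to\CH_*(Y)\to0
\]
is exact \cite[Example~1.8.1]{Ful}. So $\beta=j_*\gamma$ for a class $\gamma$ whose pushforward to $\Sigma$ is zero. As $\alpha$ is homologically trivial, so are $\beta$ and $j^*\beta=-h\gamma$. The Chow ring of a smooth quadric coincides with its cohomology, so $h\gamma=0$. The kernel of $h$ is spanned by zero-cycles and, on even-dimensional quadrics, by the difference of the two rulings. Since $\gamma$ has degree zero over each node, it is a combination of differences of rulings. (If $Y$ is a curve, the rulings are the two points over a node.)

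If $\dim(Y)$ is even, this gives $\beta=0$. Then $\alpha=0$ by \eqref{eq:beta}, and spreading out this relation contradicts Lemma~\ref{lem:mumford}.

Let now $\dim(Y)=2n+1$. Then $\beta\in\CH^{n+1}(\tY)$, so we may replace $\Gamma$ and $\Theta$ by homogeneous components while keeping $\Gamma_*\alpha=\beta$ and $\Theta_*\beta=\alpha$. For a sufficiently ample divisor $H_Y$ on $Y$, the divisor $H=\sigma^*H_Y-Q$ is ample, and
\[
H\cdot\beta=j_*(h\gamma)=0.
\]
Spread out these three relations. We get a smooth projective family $f\colon\widetilde\cY\to B$ and a class $b\in\Ho^{2n+2}(\widetilde\cY)$ with
\[
b=\Gamma_*a,\qquad\Theta_*b=a,\qquad H\cdot b=0.
\]
By Lemma~\ref{lem:mumford} we have $b\in L^d$. The Leray spectral sequence of $f$ degenerates \cite{Del68}, so $b$ has a class
\[
\bar b\in L^d/L^{d+1}=\Ho^d(B,R^{2n+2-d}f_*\QQ).
\]
By the hard Lefschetz theorem,
\[
H^{d-1}\colon R^{2n+2-d}f_*\QQ\to R^{2n+d}f_*\QQ
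\]
is an isomorphism. Since $d\geq2$, we have $H^{d-1}\cdot b=0$, and so $\bar b=0$. Then $b\in L^{d+1}$, and therefore $a=\Theta_*b\in L^{d+1}$. This contradicts Lemma~\ref{lem:mumford}.
\end{proof}

\begin{remark}
The condition $d\geq2$ cannot be dropped from this argument. If $Y$ is obtained from a smooth curve by gluing two points $x$ and $o$, then the difference of the rulings is $[x]-[o]$ itself.
\end{remark}

\subsection{Degenerations and local complete intersections}
For dg functors there is an obstruction which makes sense for arbitrary singularities. It measures how far the cohomology complex of a spread is from being the sum of its cohomology sheaves.

\begin{definition}
A complex on $B$ has \emph{width at most $w$} if it is a finite direct sum of complexes, each of which has cohomology only in some interval of degrees $[e,e+w]$. A projective scheme $Y$ has \emph{width at most $w$} if every finite collection of data containing $Y$ has a spread for which $\bR(\cY)$ has width at most $w$. Here $\cY\to B$ denotes the family obtained from $Y$.
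\end{definition}

\begin{proposition}\label{prop:width}
A projective scheme $Y$ of width at most $d-2$ does not identify $x$ and $o$ by dg functors.
\end{proposition}

\begin{proof}
Suppose that $\phi$ and $\psi$ exist. By \cite[Theorems~1.1.3 and~1.2.4]{BNP}, these dg functors are integral transforms with kernels that are unique up to isomorphism. The kernel $\mathcal E$ of $\phi$ lies in $\Db(X\times Y)$. The kernel $\mathcal G$ of $\psi$ is a coherent complex on $Y\times V$ of finite Tor-dimension over $Y$. As $V$ is smooth, $\mathcal G$ is perfect. By uniqueness, the convolution of $\mathcal E$ and $\mathcal G$ is the structure sheaf of the diagonal $\Delta\subset X\times V$.

Let $\Gamma_i\in\CH_{d+i}(X\times Y)$ be the homogeneous components of $\rr[\mathcal E]$. The relation $[\phi(\cO_x)]=[\phi(\cO_o)]$ gives
\begin{equation}\label{eq:kill}
\Gamma_{i*}\alpha=0\qquad\text{for all }i.
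\end{equation}
The Riemann--Roch theorem for the projection $p\colon X\times Y\times V\to X\times V$ gives
\[
p_*\bigl(\ch(\mathcal G)\cap(\rr[\mathcal E]\times V)\bigr)=\td(V)^{-1}\cap\rr[\cO_\Delta].
\]
The part of dimension $d$ of this identity reads
\begin{equation}\label{eq:diagonal}
\sum_ip_*\bigl(\ch_{d+i}(\mathcal G)\cap(\Gamma_i\times V)\bigr)=[\Delta].
\end{equation}

Choose a spread of all these data for which $\bR(\cY)$ has width at most $d-2$. Let $\cV\subset B\times X$ be the complement of the two sections, and put
\[
P=\bR(B\times X)[2d],\qquad P^\circ=\bR(\cV)[2d],\qquad
W=\bigoplus_{i=-d}^{\dim Y}\bR(\cY)^\vee[-2i].
\]
The complex $W$ also has width at most $d-2$. By Section~\ref{sec:spread}, the cycles $\Gamma_i$ and the classes $\ch_{d+i}(\mathcal G)$ define morphisms
\[
P\xrightarrow{\ \phi_*\ }W\xrightarrow{\ \psi_*\ }P^\circ.
\]
Their composition is the restriction map by \eqref{eq:diagonal}, and $\phi_*(a)=0$ in $\Ho^0(B,W)$ by \eqref{eq:kill}.

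By Lemma~\ref{lem:mumford}, the class $a\in\Ho^0(B,P)$ lifts to $\Ho^0(B,\tau_{\leq-d}P)$. Let $a'\in\Ho^0(B,\tau_{\leq-2}P)$ be the image of a lift. We claim that
\[
\phi_*(a')=0\quad\text{in }\Ho^0(B,\tau_{\leq-2}W).
\]
It suffices to check this on a summand $W'$ with cohomology in degrees $[e,e+d-2]$. If $e>-d$, then $\tau_{\leq-d}W'=0$, and the component of $\phi_*(a')$ vanishes because it comes from $\tau_{\leq-d}W'$. If $e\leq-d$, then $\tau_{\leq-2}W'=W'$, and the component vanishes because $\phi_*(a)=0$. This proves the claim.

The restriction $\Ho^j(X)\to\Ho^j(V)$ is bijective for $j\leq2d-2$. So $\psi_*\phi_*$ induces an isomorphism $\tau_{\leq-2}P\to\tau_{\leq-2}P^\circ$. Hence $a'=0$ and $a=0$, contrary to Lemma~\ref{lem:mumford}.
\end{proof}

It remains to bound the width in the two cases of interest.

\begin{lemma}\label{lem:fiber}
A fiber $Y$ of a flat projective morphism from a smooth variety to a smooth curve has width at most $0$.
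\end{lemma}

\begin{proof}
Include the morphism in the data to be spread out. We obtain a projective morphism $\rho\colon\cZ\to\mathcal S$ of smooth varieties, where $\mathcal S\to B$ is a family of smooth curves. This family has a section, with image $D\cong B$, such that $\cY=\rho^{-1}(D)$.

By the decomposition theorem \cite{BBD}, $R\rho_*\QQ$ is a finite sum of shifted intersection complexes with irreducible supports. After shrinking $B$, each summand whose support meets $D$ is of one of two types. Either it is a shifted local system on $D$, or near $D$ it is the intermediate extension of a shifted local system on the complement of $D$. As $D$ is a smooth divisor, such an intermediate extension is a shift of the underived direct image of the local system. In both cases the restriction of the summand to $D$ has cohomology in at most one degree. We conclude by proper base change.
\end{proof}

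\begin{lemma}\label{lem:lci}
A projective local complete intersection variety $Y$ with $\dim\operatorname{Sing}(Y)\leq s$, where $s\geq0$, has width at most $2s+2$.
\end{lemma}

\begin{proof}
Let $n=\dim(Y)$, and let $H$ be an ample class. The complex $\QQ_Y[n]$ is perverse \cite[Theorem~5.1.20]{Dim}. It surjects onto the intersection complex of $Y$, and the kernel $\mathcal K$ is a perverse sheaf supported on the singular locus. So $\Ho^j(Y,\mathcal K)=0$ for $|j|>s$. It follows that $\Ho^{n+j}(Y)\to\operatorname{IH}^{n+j}(Y)$ is bijective for $|j|\geq s+2$. The hard Lefschetz theorem for intersection cohomology \cite{BBD} now gives
\begin{equation}\label{eq:HL}
H^j\colon\Ho^{n-j}(Y)\xrightarrow{\ \sim\ }\Ho^{n+j}(Y)\qquad\text{for }j\geq s+2.
\end{equation}
Choose a spread in which $H$ is relatively ample and all fibers satisfy the hypotheses of the lemma. Then \eqref{eq:HL} holds on every fiber.

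We apply Van den Bergh's proof \cite{VdB} of Deligne's splitting criterion, as far as \eqref{eq:HL} allows. Put $K=\bR(\cY)[n]$ and $\cH^j=\cH^j(K)$. Suppose that $K$ is the sum of a complex $K_j$ with cohomology in degrees $[-j,j]$ and of shifted local systems placed in other degrees. This holds for $j\geq n$. If $j\geq s+2$, then $H^j$ induces a morphism $K_j\to K_j[2j]$, and the composition
\[
\cH^{-j}[j]\to K_j\to K_j[2j]\to\cH^j[j]
\]
is an isomorphism by \eqref{eq:HL}. So the first arrow is a split monomorphism and the last is a split epimorphism. Therefore
\[
K_j\cong\cH^{-j}[j]\oplus K_{j-1}\oplus\cH^j[-j],
\]
where $K_{j-1}$ has cohomology in degrees $[-j+1,j-1]$. By descending induction, $K$ is the sum of $K_{s+1}$ and of shifted local systems.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The category $\sN_d$ is abstract nodal by Theorem~\ref{thm:universal} and Lemma~\ref{lem:quotient}. By resolution of singularities, a quasiprojective variety whose singularities are nodes has a projective compactification with no further singular points. So (a) follows from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:nodes}. In (b) and (c) the scheme $Y$ has width at most $d-2$, by Lemmas~\ref{lem:fiber} and~\ref{lem:lci} respectively. So these parts follow from Lemma~\ref{lem:reduction} and Proposition~\ref{prop:width}.
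\end{proof}

\end{document}
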